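# Tight Bounds for Differentially Private Continual Selection with Relative Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Li, Wang and Ye (2026) showed that a relative error $\gamma$ makes polylogarithmic additive error possible for $\mathsf{MinSelect}$ on non-adaptive streams, and asked for the exact logarithmic factors. We determine them. For $T$ records with $d$ attributes, any $\gamma\ge d^{-0.99}$ and long streams, the optimal additive error under pure differential privacy is $\Theta\big((\gamma^{-1}\log^2 d+\log(\varepsilon T))/\varepsilon\big)$. Both the upper and the lower bound are new. We extend this characterization to every stream length and to approximate privacy, including the dependence on $\delta$. We also obtain tight bounds for $\mathsf{MaxSelect}$, for $\mathsf{MinSelect}$ on adaptive streams of high dimension, and for $\mathsf{MaxSum}$ and $\mathsf{MinSum}$ under pure privacy. In particular, selecting a minimum is harder than selecting a maximum even when the stream is fixed in advance.

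## 1 Introduction

A mechanism in the continual release model (Dwork et al., 2010; Chan et al., 2011) answers after every record, and its whole sequence of answers must be differentially private (DP). This can be much more expensive than answering once. Jain et al. (2023) proved that tracking the attribute with the largest or smallest sum requires additive error polynomial in the dimension or the stream length.

Li, Wang and Ye (2026) avoided this barrier by also allowing a relative error $\gamma$. Their main algorithm solves $\mathsf{MinSelect}$ on non-adaptive streams. With constant failure probability, its additive error is

$$
O\!\left(\frac{\log(dT/\gamma)\log(dT)}{\gamma\varepsilon}\right)\ \text{ if }\delta=0,\qquad
O\!\left(\sqrt{\frac{\log(dT/\gamma)\log(1/\delta)}{\gamma}}\cdot\frac{\log(dT)}{\varepsilon}\right)\ \text{ if }\delta>0. \tag{1}
$$

Their lower bounds for long streams are $\tilde\Omega(1/(\gamma\varepsilon))$ and $\tilde\Omega(1/(\sqrt\gamma\varepsilon))$, respectively. For constant $\gamma$ and $\varepsilon$, the logarithms in (1) are the entire error, and these lower bounds do not account for them. Closing this gap is the first open problem in their paper.

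### 1.1 Results

Write
$$\kappa(k)=\min\{k,\sqrt{k\ln(1/\delta)}\},$$
with $\kappa(k)=k$ when $\delta=0$. This is the cost of composing $k$ private steps.

**An algorithm in which $\log T$ is only additive.** Theorem 3.1 solves non-adaptive $\mathsf{MinSelect}$ with failure probability $\beta$ and additive error
$$
O\!\left(\frac{\Lambda\,\kappa(\Lambda/\gamma)+\log(2+\varepsilon T)}{\varepsilon}\right),\qquad \Lambda=\Theta\!\left(\log\frac{2d}{\gamma\beta}\right).
$$
It holds for all parameters. Under pure DP, the term $\log^2T/\gamma$ in (1) becomes $\log T$.

**Matching lower bounds.** Every remaining factor is necessary when $\gamma\ge d^{-1+c}$ for a constant $c>0$. Theorem 4.4 gives the optimal error up to a constant factor for every stream length, under both pure and approximate DP. It also covers adaptive streams and $\gamma=0$ when the dimension is large relative to $T$.

**The other three tasks.** Theorem A.1 makes $\log T$ additive for $\mathsf{MaxSelect}$, $\mathsf{MaxSum}$ and $\mathsf{MinSum}$, even on adaptive streams. Appendix B gives lower bounds. Under pure DP, non-adaptive $\mathsf{MinSelect}$ is harder than all three by a factor of $\log d$ in the leading term.

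**Table 1.** The optimal value of $\varepsilon\alpha$, where $\alpha$ is the additive error, up to constant factors. Here $\varepsilon T\ge d^3$, $\gamma\ge d^{-1+c}$, and $\delta$ is as in Theorem 4.4. An approximate-DP entry is replaced by the pure-DP entry when the latter is smaller. The last two rows assume that $\gamma$ is below an absolute constant.

| Task | Pure DP | Approximate DP | Theorems |
|---|---|---|---|
| $\mathsf{MinSelect}$ (non-adaptive) | $\frac{\log^2 d}{\gamma}+\log\varepsilon T$ | $\log^{3/2}d\,\sqrt{\frac{\log(1/\delta)}{\gamma}}+\log\varepsilon T$ | 3.1, 4.4 |
| $\mathsf{MaxSelect}$ | $\frac{\log d}{\gamma}+\log\varepsilon T$ | $\log d\,\sqrt{\frac{\log(1/\delta)}{\gamma}}+\log\varepsilon T$ | A.1, B.1 |
| $\mathsf{MaxSum}$, $\mathsf{MinSum}$ | $\frac{\log d}{\gamma}+\log\varepsilon T$ | upper bound only, as for $\mathsf{MaxSelect}$ | A.1, B.2 |

We do not obtain constant-factor bounds for long streams when $\gamma\le d^{-1+o(1)}$. Section 5 discusses this range.

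### 1.2 Technical Overview

Li, Wang and Ye repeatedly test whether the current answer is still accurate. Each test reads the whole past, so its $\log T$ cost is paid at every update. Our algorithm never tests accuracy. It draws a new attribute whenever the current one has gained a prescribed amount since it was drawn. A record then enters only one test. An exchangeability argument shows that there are still few updates.

The lower bound forces a mechanism to name many attributes that are good for one private dataset. Random elimination of the eligible attributes forces $\Omega(\log d)$ different answers while the minimum barely moves. We repeat this at $\Omega(1/\gamma)$ levels. A fingerprinting argument then charges a further factor of $\log d$ for the answers.

For $\mathsf{MinSum}$ on adaptive streams, the update time must depend on old records. We use a stopping rule whose weights are a product of two factors. One depends only on recent records and absorbs the $\log T$ cost. The other depends on old records, but only weakly.

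### 1.3 Related Work

The closest work is Li, Wang and Ye (2026). We keep their idea of lowering the privacy parameter as the true answer grows. Resampling an expert once its recent loss crosses a private threshold, with a potential bounding the number of updates, is due to Asi et al. (2023). Li and Ye (2026) also use this rule, and the fact that each record enters one test. Those two papers bound regret, and their bounds contain the product $\log d\log T$.

An additive $\log T$ term was obtained for sparse counting by Dwork et al. (2015). General mechanisms for monotone statistics (Fichtenberger et al., 2021; Gogate et al., 2026) pay $\log T$ at each threshold. Bun et al. (2026) separate adaptive from non-adaptive streams using a different problem.

Our lower bounds use the offsets of Jain et al. (2023). Lemma 4.1 combines the Beta-prior fingerprinting of Steinke and Ullman (2017) with their group-privacy argument (Steinke and Ullman, 2016). Lemma 4.2 adapts the threshold-monitor bound of Cohen et al. (2024). We prove both in the forms we need.

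### 1.4 Organization

Section 2 fixes notation. Sections 3 and 4 prove the upper and lower bounds for $\mathsf{MinSelect}$. The appendices treat the other tasks.

## 2 Preliminaries

Throughout, $\varepsilon\in(0,1]$, $\delta\in[0,1/2)$ and $\gamma\in[0,1]$.

### 2.1 Differential Privacy

Two streams are neighbors if they differ in one record. A mechanism is $(\varepsilon,\delta)$-DP if its output laws $P,Q$ on any two neighbors satisfy $P(O)\le e^\varepsilon Q(O)+\delta$ for every event $O$. In the adaptive model of Jain et al. (2023), an adversary chooses each record after seeing the previous outputs. In one round of its choice it submits two records. The inequality must then hold for its views in the two resulting executions.

We use the following standard facts.

* **Composition** (Dwork et al., 2006; Bun and Steinke, 2016). An adaptive composition of $\varepsilon_i$-DP steps, with the $\varepsilon_i$ fixed in advance, is $(\sum_i\varepsilon_i)$-DP. It is also $(V/2+\sqrt{2V\ln(1/\delta)},\delta)$-DP, where $V=\sum_i\varepsilon_i^2$.
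* **Group privacy.** An $(\varepsilon,\delta)$-DP mechanism is $(g\varepsilon,\delta e^{g\varepsilon}/\varepsilon)$-DP for changes of $g$ records.
* **Exponential mechanism** (McSherry and Talwar, 2007). For sensitivity-one scores $L(j)$, sampling $j\in[d]$ with probability proportional to $e^{-\eta L(j)}$ is $2\eta$-DP. The sampled score exceeds the minimum by more than $h$ with probability at most $de^{-\eta h}$.
* **Laplace mechanism.** Adding $\mathrm{Lap}(1/\eta)$ to a sensitivity-one value is $\eta$-DP. The error exceeds $h$ with probability $e^{-\eta h}$.

We also need a stopping rule with an explicit law. It is $\mathsf{AboveThreshold}$ with Gumbel noise (Durfee, 2023).

A *clock* started at round $s$ receives weights $\mu_{s+1},\mu_{s+2},\ldots\ge0$. Let $W_t=\sum_{s<u\le t}\mu_u$. The clock draws $\xi$ uniformly from $(0,1)$ and rings at the first round $\tau$ with $W_\tau\ge1/\xi-1$. We put $\tau=\infty$ if it has not rung by round $T$. Then
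$$
\Pr[\tau>t]=\frac1{1+W_t},\qquad \Pr[\tau=t]=\frac{\mu_t}{(1+W_{t-1})(1+W_t)}. \tag{2}
$$
Thus $\Pr[\tau\le t]\le W_t$ and $\Pr[\tau>t]\le1/W_t$. If every weight changes by a factor of at most $e^{z}$, the probability of every outcome changes by a factor of at most $e^{3z}$.

Fix $\theta=\varepsilon/36$. Let $0=F_s\le F_{s+1}\le\cdots$ have increments at most one. The *threshold clock* for $F$ with threshold $y\ge0$ has weights $\mu_t=\varepsilon e^{\theta(F_t-y)}$.

**Lemma 2.1.** *Let $h\ge1/\varepsilon$. With probability at least $1-(2+\varepsilon T)e^{-\theta h}$, the threshold clock does not ring while $F_t\le y-h$, and it has rung by every round with $F_t\ge y+h$.*

*Proof.* The rounds with $F_t\le y-h$ form an initial segment of total weight at most $\varepsilon Te^{-\theta h}$.

Let $t$ be the first round with $F_t\ge y+h$, if there is one. Then $t-s\ge\lceil1/\varepsilon\rceil$, and the last $\lceil1/\varepsilon\rceil$ rounds up to $t$ have $F\ge y+h-1/\varepsilon$. Hence $W_t\ge e^{\theta h-1/36}\ge e^{\theta h}/2$. Now apply (2). ∎

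### 2.2 Problem Statement

The input is $x_1,\dots,x_T\in[0,1]^d$. Let $L_t(j)=\sum_{u\le t}x_u[j]$, with $L_0=0$. The mechanism outputs $a_t$ after reading $x_t$. It is $(\gamma,\alpha,\beta)$-accurate if, with probability at least $1-\beta$, the following holds for all $t$.

* $\mathsf{MinSelect}$: $L_t(a_t)\le(1+\gamma)\min_jL_t(j)+\alpha$.
* $\mathsf{MaxSelect}$: $L_t(a_t)\ge(1-\gamma)\max_jL_t(j)-\alpha$.
* $\mathsf{MaxSum}$ and $\mathsf{MinSum}$: $|a_t-M_t|\le\gamma M_t+\alpha$, where $M_t$ is $\max_jL_t(j)$ or $\min_jL_t(j)$, respectively.

The *optimal error* of a task is the infimum of the $\alpha$ for which an $(\varepsilon,\delta)$-DP, $(\gamma,\alpha,1/3)$-accurate mechanism exists.

## 3 Algorithm for $\mathsf{MinSelect}$

The algorithm holds one attribute during each *phase*. Phases are grouped into *stages*, and the tolerated error doubles from one stage to the next.

**Theorem 3.1.** *Let $\gamma\in(0,1]$, $\beta\in(0,1)$ and $\Lambda=2\ln(400d/(\gamma\beta))$. Algorithm 1 is $(\varepsilon,\delta)$-DP. On non-adaptive streams it is $(\gamma,\alpha,\beta)$-accurate for $\mathsf{MinSelect}$ with*
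$$
\alpha=O\!\left(\frac{\Lambda\,\kappa(\Lambda/\gamma)+\ln(2+\varepsilon T)}{\varepsilon}\right).
$$

> **Algorithm 1.** Set $K=\lceil32\Lambda/\gamma\rceil$ and
> $$h=\frac{200\,\kappa(K)\Lambda+36\ln(2+\varepsilon T)}{\varepsilon},\qquad h_r=2^rh,\qquad \eta_r=\frac{(r+1)\Lambda}{h_r}.$$
> Stage $r=0,1,\ldots$ consists of $(r+1)K$ consecutive phases. The first phase starts at round $0$. A phase of stage $r$ that starts at round $s$ proceeds as follows.
> 1. Draw $a\in[d]$ with probability proportional to $e^{-\eta_rL_s(a)}$.
> 2. Start a threshold clock for $F_t=L_t(a)-L_s(a)$ with threshold $2h_r$. Let $\tau$ be the round at which it rings.
> 3. Output $a$ in the rounds $s\le t<\tau$. The next phase starts at $\tau$.

Since $2^r\ge r+1$, these parameters satisfy
$$
e^{-\eta_rh_r}=e^{-(r+1)\Lambda},\qquad (2+\varepsilon T)e^{-\theta h_r}\le e^{-(r+1)\Lambda}. \tag{3}
$$

We state the privacy argument in a form that Appendix A can reuse.

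**Lemma 3.2.** *Consider an algorithm with the schedule of Algorithm 1, for any $K\ge1$. Each phase releases a value $a$ and holds it until a clock rings at round $\tau$. Suppose that, in a phase of stage $r$ starting at $s$, changing $x_u$ changes the probability (or density) of each outcome $(a,\tau)$ by a factor of at most*

* *$e^{8\eta_r}$ if $u\le s$;*
* *$e^{\varepsilon/2}$ if $u>s$.*

*Then the algorithm is $(\varepsilon,\delta)$-DP, even on adaptive streams.*

*Proof.* Fix the adversary's coins. A list of phase outcomes then determines the two neighboring streams and the round $u$ where they differ. Its probability in either execution is the product of the probabilities of its outcomes on the corresponding stream.

Cut the list after the first phase with $\tau\ge u$. The earlier phases never read $x_u$. So the likelihood ratio of the first part lies in $[e^{-\varepsilon/2},e^{\varepsilon/2}]$.

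Given the first part, the rest is an adaptive composition of $8\eta_r$-DP steps on a fixed schedule. We have $\sum_r(r+1)^22^{-r}=12$ and $\sum_r(r+1)^34^{-r}<7$. Hence the parameters of these steps have sum at most $96K\Lambda/h$, and sum of squares $V\le448K\Lambda^2/h^2$.

If $\kappa(K)=K$, the sum is at most $\varepsilon/2$. Otherwise $V\le0.012\,\varepsilon^2/\ln(1/\delta)$, and $V/2+\sqrt{2V\ln(1/\delta)}\le\varepsilon/2$. In both cases the rest is conditionally $(\varepsilon/2,\delta)$-DP. Integrating over the first part proves the lemma. ∎

Call a phase of stage $r$ *complete* if $\tau\le T$ and $L_\tau(a)-L_s(a)>h_r$. The next lemma is the only place where we use that the stream is non-adaptive.

**Lemma 3.3.** *Fix the stream and a stage $r$, and let $\Phi_t=\sum_je^{-\eta_rL_t(j)}$. Conditioned on the history before it, a phase of this stage starting at $s$ satisfies*
$$\mathbb E\big[\Phi_\tau\,\mathbb I[\text{the phase is complete}]\big]\le\tfrac34\Phi_s .$$

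*Proof.* Let $\sigma(j)$ be the first round with $L_t(j)-L_s(j)>h_r$, or $\infty$ if there is none. These times do not depend on $a$.

In a complete phase, $\sigma(a)\le\tau$. Every $j$ with $\sigma(j)\le\sigma(a)$ has then lost at least half of its weight, because $e^{-\eta_rh_r}\le1/2$. Therefore
$$
\Phi_\tau\,\mathbb I[\text{complete}]\le\sum_je^{-\eta_rL_s(j)}\Big(1-\tfrac12\mathbb I[\sigma(j)\le\sigma(a)]\Big).
$$
The expectation of the right side is $\Phi_s\big(1-\frac12\Pr[\sigma(a')\le\sigma(a)]\big)$, where $a'$ is an independent copy of $a$. By symmetry, this probability is at least $1/2$. ∎

*Proof of Theorem 3.1.* **Privacy.** A record with $u\le s$ affects only the draw of $a$, at cost $2\eta_r$. A record with $u>s$ affects only the clock, at cost $3\theta$ by (2). Lemma 3.2 applies.

**Accuracy.** Call a phase of stage $r$ *good* if $L_s(a)\le\min_jL_s(j)+h_r$ and its clock satisfies the conclusion of Lemma 2.1 with $h_r$ in place of $h$. By (3), a phase fails to be good with probability at most $(d+1)e^{-(r+1)\Lambda}$. A good phase that ends is complete. In each round of a good phase,
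$$
L_t(a)\le L_s(a)+3h_r\le\min_jL_t(j)+4h_r. \tag{4}
$$

Let $E_r$ be the event that all phases of stage $r$ are complete, but the minimum at the end of the stage is below $8h_r/\gamma$. On $E_r$, the final potential exceeds $e^{-8(r+1)\Lambda/\gamma}$. The initial potential is at most $d$. Iterating Lemma 3.3 and applying Markov's inequality gives
$$
\Pr[E_r]\le d\,(3/4)^{(r+1)K}e^{8(r+1)\Lambda/\gamma}\le de^{-(r+1)\Lambda},
$$
since $32\ln(4/3)>9$.

The probability that some phase is not good or some $E_r$ occurs is thus at most
$$
\sum_{r\ge0}3dK(r+1)e^{-(r+1)\Lambda}\le12dKe^{-\Lambda}\le\frac{396d}{\gamma}\Lambda e^{-\Lambda}\le\frac{396d}{\gamma}e^{-\Lambda/2}\le\beta .
$$

Suppose none of these events occurs. In stage $0$, (4) gives additive error $4h$. In a stage $r\ge1$, the minimum is at least $8h_{r-1}/\gamma=4h_r/\gamma$, so the relative error absorbs the term $4h_r$. Hence $\alpha=4h$ suffices. ∎

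## 4 Lower Bounds for $\mathsf{MinSelect}$

We begin with two lemmas. The first says that privately naming $k$ columns of small sum is hard, even when such columns are plentiful. Put $k_0=160^2$ and $c_0=10^{-5}$. We make no attempt to optimize constants.

**Lemma 4.1.** *Let $k,b\ge k_0$ and $1\le n_0\le c_0b\,\kappa(k)/\varepsilon$ be integers, and let $\delta\le\varepsilon^2/(4k)$. There are an integer $n\in[n_0/2,n_0]$ and a random matrix $X\in\{0,1\}^{n\times d}$ with i.i.d. columns whose column sums $S_j$ have the following properties.*

1. *Each column is **light**, meaning $S_j\le n/16$, with probability at least $2^{-5b-1}$.*
2. *If an $(\varepsilon,\delta)$-DP algorithm on the rows of $X$ outputs a set $J$ of at most $k$ columns, then $\mathbb E\,|\{j\in J:S_j\le n/2\}|<k/10$.*

*Proof.* Set
$$\varepsilon'=\min\{k/k_0,\tfrac12\ln(1/\delta)\}\ge1,\quad g=\min\{n_0,\lfloor\varepsilon'/\varepsilon\rfloor\},\quad m=\lfloor n_0/g\rfloor,\quad n=gm .$$
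Draw $p_1,\dots,p_d$ independently from $\mathrm{Beta}(b,1)$, which has density $bp^{b-1}$. Given $p$, draw $Y\in\{0,1\}^{m\times d}$ with independent entries $Y_{ij}\sim\mathrm{Ber}(p_j)$. Form $X$ by repeating each row of $Y$ exactly $g$ times.

We have $\Pr[p_j\le1/32]=2^{-5b}$. Given this event, column $j$ is light with probability at least $1/2$, by Markov's inequality. This proves part 1.

Suppose part 2 fails. By group privacy, the algorithm is $(\varepsilon',\delta')$-DP in the rows of $Y$, where $\delta'\le\sqrt\delta/\varepsilon\le1/(2\sqrt k)$. Define
$$Z_i=\sum_{j\in J}(p_j-Y_{ij}).$$

*Upper bound on $\mathbb EZ_i$.* Run the algorithm with row $i$ of $Y$ replaced by zero. Given $p$, its output is independent of the original row $i$. By Hoeffding's inequality, the sum of $p_j-Y_{ij}$ over that output is at least $z>0$ with probability at most $e^{-2z^2/k}$. Privacy, applied for each fixed $(p,Y)$, gives $\Pr[Z_i\ge z]\le e^{\varepsilon'-2z^2/k}+\delta'$. Since $Z_i\le k$,
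$$
\mathbb EZ_i\le\sqrt{k\varepsilon'/2}+\sqrt{\pi k/8}+k\delta'\le2\sqrt{k\varepsilon'}.
$$

*Lower bound.* Given $Y$, the set $J$ is independent of $p$. Also $\mathbb E[p_j\mid Y]=(mS_j/n+b)/(m+b+1)$. Hence
$$
\frac1m\sum_i\mathbb EZ_i=\mathbb E\sum_{j\in J}\frac{(b+1)(1-S_j/n)-1}{m+b+1}\ge\frac{(b+1)k/20-k}{m+b+1}\ge\frac{(b+1)k}{40(m+b+1)} .
$$

The two bounds give $m+b+1\ge(b+1)\sqrt{k/\varepsilon'}/80$. Since $\sqrt{k/\varepsilon'}\ge160$, we get
$$m\ge(b+1)\sqrt{k/\varepsilon'}/160>1.$$
In particular $g\ne n_0$, so $g\ge\varepsilon'/(2\varepsilon)$. Finally, $\sqrt{k\varepsilon'}\ge\kappa(k)/160$, and so
$$n_0\ge gm\ge\frac{b\sqrt{k\varepsilon'}}{320\,\varepsilon}\ge\frac{b\,\kappa(k)}{51200\,\varepsilon}.$$
This contradicts the assumption on $n_0$. ∎

The second lemma accounts for the stream length.

**Lemma 4.2.** *Let $d\ge2$, $\varepsilon T\ge26$ and $\delta\le\varepsilon/(20\ln(\varepsilon T))$. The optimal error of non-adaptive $\mathsf{MinSelect}$ is $\Omega(\ln(\varepsilon T)/\varepsilon)$.*

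*Proof.* Let $g=\lfloor1/\varepsilon\rfloor$, $u=\lfloor\log_{13}(\varepsilon T/2)\rfloor$ and $n=ug$. Suppose a mechanism has $\alpha\le n/8$.

First feed it $n$ records that are $0$ in attribute 1 and $1/4$ elsewhere. Then feed it a bit string $y$ of length $13^ug$ in attribute 1, with zeros elsewhere. The total length is at most $T$. Let $\tau$ be the first position of $y$ at which the output is not 1. Accuracy has two consequences.

* If $y=0$, then $\Pr[\tau<\infty]\le1/3$.
* If $y$ has $n$ ones up to position $t$, then $\Pr[\tau\le t]\ge2/3$. Indeed, an accurate output at that point has sum at most $2(n/4)+n/8<n$.

We construct strings $y^i$ and nested intervals $I_i$ of length $13^{u-i}g$. Start with $y^0=0$ and the full interval $I_0$. Split $I_i$ into 13 equal parts. Among the last 12, let $I_{i+1}$ be the part least likely to contain $\tau$ under $y^i$. Obtain $y^{i+1}$ from $y^i$ by writing ones in the first $g$ positions of $I_{i+1}$. These positions come after all earlier ones.

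Let $\pi_i=\Pr_{y^i}[\tau\in I_i]$. Group privacy gives
$$\pi_{i+1}\le e\pi_i/12+e\delta/\varepsilon\le\pi_i/4+e\delta/\varepsilon.$$
The strings $y^u$ and $y^i$ agree before $I_{i+1}$, and the mechanism is online. Hence
$$
\Pr_{y^u}[\tau\le\max I_u]\le\sum_{i=0}^u\pi_i\le\frac43\Big(\frac13+\frac{ue\delta}{\varepsilon}\Big)<\frac23 .
$$
But $y^u$ has $n$ ones up to position $\max I_u$, a contradiction. ∎

Our reductions follow the private rows with data-independent *offsets*. Consider pairs $(i,v)$ of positive integers in lexicographic order, and sets $Q_{i,v}\subseteq[d]$ that increase with $v$ for each fixed $i$. Put
$$
o_{i,v}(j)=(i-1)n+n\,\mathbb I[j\in Q_{i,v}]. \tag{5}
$$
Starting from the zero vector, each step of this sequence raises every coordinate by an amount in $[0,2n]$. So each step can be realized by an *epoch* of $2n$ identical records in $[0,1]^d$.

**Theorem 4.3.** *Let $k,b\ge k_0$ be integers and let $\delta\le\varepsilon^2/(4k)$. The optimal error of $\mathsf{MinSelect}$ is at least*
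$$
\frac1{16}\left\lfloor\min\left\{\frac T{3k},\frac{c_0b\,\kappa(k)}{\varepsilon}\right\}\right\rfloor \tag{6}
$$
*in each of the following cases.*

*(a) Streams are non-adaptive, and $k=qw$ for positive integers with $w\le b$, $\gamma(q-1)\le1/8$ and $q\,2^{10b}\le d$.*

*(b) Streams are adaptive, and $k\,2^{10b}\le d$.*

*Proof.* Let $n_0$ be the integer inside (6). We may assume $n_0\ge1$. Take $n$ and $X$ from Lemma 4.1, and suppose a mechanism has $\alpha<n_0/16\le n/8$.

In both cases we first feed it the rows of $X$, and we pad the end of the stream with zeros. We will record $k$ outputs whose set $J$ violates part 2 of Lemma 4.1.

**(a)** Choose disjoint blocks $B_1,\dots,B_q\subseteq[d]$ of size $2^{10b}$. Let $P_{i,1}=B_i$. For $v\le w$, form $P_{i,v+1}$ by keeping each element of $P_{i,v}$ independently with probability $1/8$. All these choices are independent of $X$ and of the mechanism.

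For $i\le q$ and $v\le w$, run an epoch of (5) with $Q_{i,v}=[d]\setminus P_{i,v}$. Record the output $a_{i,v}$ at its end. The stream is non-adaptive and has length $n+2nk\le T$. The set $J$ of recorded outputs is an $(\varepsilon,\delta)$-DP function of $X$.

Fix $(i,v)$ and consider three events.

1. *The mechanism is accurate.* This has probability at least $2/3$.
2. *The set $P_{i,w}$ contains a light column.* This fails with probability at most $\exp(-2^{10b}2^{-5b-1}2^{-3w})\le1/8$.
3. *The output $a_{i,v}$ is not in $P_{i,v+1}$.* This fails with probability at most $1/8$, because $a_{i,v}$ is produced before the coins defining $P_{i,v+1}$ affect the stream.

All three hold with probability greater than $1/3$. When they do, the minimum at the end of the epoch is at most $(i-1)n+n/16$. Thus the sum of $a_{i,v}$ is at most
$$
(1+\gamma)\big((i-1)n+n/16\big)+n/8\le(i-1)n+3n/8 .
$$
Every attribute outside $P_{i,v}$ has sum at least $in$. Hence $a_{i,v}\in P_{i,v}\setminus P_{i,v+1}$ and $S_{a_{i,v}}\le n/2$.

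The sets $P_{i,v}\setminus P_{i,v+1}$ are pairwise disjoint. Therefore $J$ contains, in expectation, more than $k/3$ columns with $S_j\le n/2$. This is a contradiction.

**(b)** Repeat the following $k$ times: record the current output $a$, then feed $n$ copies of the $a$-th standard basis vector. The stream has length $n(k+1)\le T$. By adaptive privacy, $J$ is an $(\varepsilon,\delta)$-DP function of $X$.

The number of light columns is binomial with mean at least $100k$. By Chebyshev's inequality, it is at least $k$ with probability at least $7/8$. Suppose this holds and the mechanism is accurate. At each recording, some light column has not yet been increased, so the output has sum at most $n/8+\alpha\le n/4$. The $k$ outputs are then distinct, and each has $S_j\le n/4$. This happens with probability greater than $1/2$, again a contradiction. ∎

Suppose $\gamma d$ exceeds a large constant, and take $q=\lceil1/(8\gamma)\rceil$ and $w=b=\Theta(\log(\gamma d))$. For long streams under pure DP, part (a) gives $\Omega(\log^2(\gamma d)/(\gamma\varepsilon))$. With $b=k_0$ and $k=\Theta(d)$, part (b) gives $\Omega(\kappa(d)/\varepsilon)$ for long streams. For $\gamma\le1$, this improves the adaptive bound $\Omega(\sqrt d/(\varepsilon\log d))$ of Li, Wang and Ye under approximate DP.

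We now combine the bounds. Let $\ell=\log_2d$. Let $k_T>0$ solve $T/k_T=\kappa(k_T)\ell/\varepsilon$; explicitly,
$$
\frac T{k_T}=\min\left\{\sqrt{\frac{T\ell}{\varepsilon}},\ \left(\frac{T\ell^2\ln(1/\delta)}{\varepsilon^2}\right)^{1/3}\right\}.
$$
This is the best number of evenly spaced updates. For $N\in[1,\infty]$, define
$$
A(N)=\min\left\{T,\ \frac{\kappa(\min\{N,k_T\})\,\ell+\ln(2+\varepsilon T)}{\varepsilon}\right\}.
$$

**Theorem 4.4.** *Fix $c\in(0,1)$. Let $d\ge2$ and $T\ge26$. The optimal error of $\mathsf{MinSelect}$ is $\Theta(A(N))$, with constants depending only on $c$, in each of the following cases.*

*(a) Streams are non-adaptive, $N=\ell/\gamma$, and $\min\{1/\gamma,k_T\}\le d^{1-c}$.*

*(b) Streams are adaptive, $N=\infty$, and $k_T\le d^{1-c}$.*

*In both cases we assume $\delta\le10^{-6}/A(N)^2$, which holds in particular when $\delta\le10^{-6}/T^2$.*

For example, under pure DP and for $\gamma\ge d^{-1+c}$, the optimal non-adaptive error is
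$$
\Theta\!\left(\min\left\{\frac{\log^2d}{\gamma\varepsilon}+\frac{\log(2+\varepsilon T)}{\varepsilon},\ \sqrt{\frac{T\log d}{\varepsilon}},\ T\right\}\right).
$$

*Proof.* Put $k=\min\{N,k_T\}$. In both cases $k\le\ell d^{1-c}$.

**Upper bound.** Error $T$ is trivial. This settles the case $k_T<1$, where $A(N)=T$.

If $N\le k_T$, we are in case (a) with $1/\gamma\le d$. Theorem 3.1 then applies with $\Lambda=O(\ell)$.

If $1\le k_T<N$, use periodic recomputation as in Jain et al. (2023). Run the exponential mechanism every $\lceil T/k\rceil$ rounds with privacy parameter $\Theta(\varepsilon/\kappa(k))$. By composition and a union bound, this is private and has error
$$O\big(T/k+\kappa(k)\ln(dk)/\varepsilon\big)=O(\kappa(k)\ell/\varepsilon),$$
even on adaptive streams.

**Lower bound.** If $\varepsilon T<26$, then $A(N)\ge T/38$. The mechanism is also private with parameter $26/T$, and Lemma 4.2 for that parameter gives $\Omega(T)$.

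Assume $\varepsilon T\ge26$. Then $A(N)\ge\ln(\varepsilon T)/\varepsilon\ge1$, so Lemma 4.2 applies and gives $\Omega(\ln(\varepsilon T)/\varepsilon)$. It remains to prove a lower bound of $\Omega(R)$, where
$$R=\min\{T,\kappa(k)\ell/\varepsilon\}.$$

If $d$ is bounded in terms of $c$, then $R=O(1/\varepsilon)$ and we are done. Otherwise, $b=\lfloor c\ell/20\rfloor$ is at least $k_0$, and
$$2^{10b}\le d^{c/2},\qquad \max\{k,k_0\}\le d^{1-c/2}.$$
We apply Theorem 4.3 with an integer $k'$ in place of $k$, chosen as follows.

* In case (b), take $k'=\max\{k_0,\lfloor k\rfloor\}$.
* In case (a) with $k\le b$, take $q=1$ and $k'=w=\max\{k_0,\lfloor k\rfloor\}$.
* In case (a) with $k>b$, take $w=b$, $q=\lceil k/(8\ell)\rceil$ and $k'=qw$. Here $\gamma(q-1)\le1/8$, because $k\le\ell/\gamma$.

In every case the dimension condition holds, $k'=\Omega(k)$, and $k_0\le k'\le2\max\{k,k_0\}$. Moreover $A(N)\ge\sqrt{\max\{k,1\}}/\varepsilon$, so $\delta\le\varepsilon^2/(4k')$.

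Since $T/k\ge T/k_T\ge R$, both terms of the minimum in (6) are $\Omega(R)$. Rounding loses at most an additive constant, which the bound from Lemma 4.2 absorbs. ∎

## 5 Conclusion

When $\gamma\ge d^{-1+c}$, the optimal error of non-adaptive $\mathsf{MinSelect}$ is now known up to a constant factor. One factor of $\log d$ is the cost of a private selection. A second counts the selections that a fixed stream can force at one level. The cost $\log T$ of deciding when to update is paid only once.

Two gaps remain. The first concerns long streams with $\gamma\le d^{-1+o(1)}$. For $\gamma$ just above $1/d$, our pure-DP bounds have leading terms $\log^2(\gamma d)/\gamma$ and $\log^2d/\gamma$. For much smaller $\gamma$, the formula of Theorem 4.4 is false, because separate counters give error $d\cdot\mathrm{polylog}(d,T)/\varepsilon$. That range is closely related to continual counting; see Bairaktari et al. (2026) for the scalar problem. Second, we do not know whether Theorem A.1 is tight for $\mathsf{MaxSum}$ and $\mathsf{MinSum}$ under approximate DP.

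## Appendix A. Algorithms for $\mathsf{MaxSelect}$, $\mathsf{MaxSum}$ and $\mathsf{MinSum}$

Let $M_t$ be $\min_jL_t(j)$ for $\mathsf{MinSum}$, and $\max_jL_t(j)$ for the other two tasks. The sequence $M_t$ is nondecreasing, with increments and sensitivity at most one.

**Theorem A.1.** *Let $\gamma$, $\beta$ and $\Lambda$ be as in Theorem 3.1. On adaptive streams, each of the three tasks has an $(\varepsilon,\delta)$-DP, $(\gamma,\alpha,\beta)$-accurate mechanism with*
$$
\alpha=O\!\left(\frac{\Lambda\,\kappa(1/\gamma)+\ln(2+\varepsilon T)}{\varepsilon}\right).
$$
*For $\mathsf{MaxSum}$ and $\mathsf{MinSum}$, the dimension $d$ in $\Lambda$ may be replaced by $\min\{d,2+\varepsilon T\}$.*

> **Algorithm 2.** Use the schedule of Algorithm 1 with $K=\lceil16/\gamma\rceil$, and put $U_r=22(r+1)K$. A phase of stage $r$ that starts at round $s$ proceeds as follows.
> 1. For $\mathsf{MaxSelect}$, draw $a$ with probability proportional to $e^{\eta_rL_s(a)}$. Otherwise, put $a=M_s+\mathrm{Lap}(1/\eta_r)$.
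> 2. Let $\rho_{j,i}(t)$ be the probability that a threshold clock for $L_t(j)-L_s(j)$ with threshold $ih_r$ would ring at round $t$. It is computed from (2) at round $t$.
> 3. Output $a$ until a clock with the following weights rings:
> $$\mu_t=\nu_t\,e^{\eta_r(M_t-M_s-2h_r)},\qquad \nu_t=\sum_{j=1}^d\sum_{i=1}^{U_r}\rho_{j,i}(t).$$

*Proof.* **Privacy.** A change at $u\le s$ leaves $\nu_t$ fixed and changes $M_t-M_s$ by at most 2. It costs at most $2\eta_r$ for the release and $6\eta_r$ for the clock.

A change at $u>s$ changes $\nu_t$ by a factor of at most $e^{3\theta}$, and changes $M_t-M_s$ by at most 1. It costs at most $9\theta+3\eta_r\le\varepsilon/2$. Lemma 3.2 applies.

**Accuracy.** The output is constant during a phase. So the adversary's coins, the history and $a$ determine the records that arrive until the clock rings. We may therefore analyze each clock on a fixed stream.

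Call a phase *good* if all of the following hold.

1. The release misses $M_s$ by at most $h_r$. For $\mathsf{MaxSelect}$, this means $L_s(a)\ge M_s-h_r$.
2. The clock does not ring while $M_t-M_s\le h_r$.
3. The clock has rung by the first round $t_2$ with $M_{t_2}-M_s\ge7h_r$, if there is one.

A good phase that ends raises $M$ by an amount between $h_r$ and $8h_r$. So if all earlier phases were good, then $M_s\le16(r+1)Kh_r$. We assume this below.

Condition 1 fails with probability at most $de^{-\eta_rh_r}$. Since $\sum_t\nu_t\le dU_r$, condition 2 fails with probability at most $dU_re^{-\eta_rh_r}$.

For condition 3, let $t_1$ be the first round with $M_{t_1}-M_s\ge3h_r$. Then $M_{t_1}\le M_s+4h_r$ and $M_{t_2}-M_{t_1}\ge3h_r$. Let $j$ attain the minimum at $t_1$ in the case of $\mathsf{MinSum}$, and the maximum at $t_2$ otherwise. In both cases, $F_t=L_t(j)-L_s(j)$ satisfies
$$F_{t_1}\le M_s+4h_r,\qquad F_{t_2}\ge F_{t_1}+3h_r .$$
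Put $i=\lceil F_{t_1}/h_r\rceil+1\le U_r$. Then $F_{t_1}\le(i-1)h_r$ and $F_{t_2}\ge(i+1)h_r$. By Lemma 2.1 and (3),
$$\sum_{t_1<t\le t_2}\rho_{j,i}(t)\ge1/2.$$
Hence $W_{t_2}\ge e^{\eta_rh_r}/2$, and condition 3 fails with probability at most $2e^{-\eta_rh_r}$.

Summing over the possible first bad phase, the total failure probability is at most
$$
\sum_{r\ge0}25dK^2(r+1)^2e^{-(r+1)\Lambda}\le300dK^2e^{-\Lambda}\le\beta .
$$

During a good phase, the error is at most $8h_r$. In a stage $r\ge1$ we have $M_t\ge Kh_{r-1}\ge8h_r/\gamma$, so this error is relative. Thus $\alpha=8h$ suffices.

For the last claim, suppose $d>2+\varepsilon T$. Use the constant $\nu_t=\varepsilon$, and replace $d$ by $2+\varepsilon T$ in $\Lambda$. The privacy argument is unchanged. Conditions 1 and 2 fail with probabilities at most $e^{-\eta_rh_r}$ and $\varepsilon Te^{-\eta_rh_r}$. Condition 3 fails with probability at most $e^{-\eta_rh_r}$, because $t_2-t_1\ge3h_r\ge1/\varepsilon$. The same union bound applies. ∎

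## Appendix B. Lower Bounds for the Other Tasks

Let $\gamma\le\gamma_0=1/(16k_0)$. All lower bounds in this appendix use non-adaptive streams, and all upper bounds allow adaptive streams. The two theorems therefore hold in both models.

Lemma 4.2 extends to the three tasks by changing only the definition of $\tau$ and the encoding of $y$.

* For $\mathsf{MaxSelect}$, the first $n$ records put $1/4$ in attribute 2 and zero elsewhere. The bits go into attribute 1, and $\tau$ is the first position at which the output is not 2.
* For the two sum tasks, the first $n$ records are zero. The bits go into every attribute, and $\tau$ is the first position at which the estimate exceeds $n/2$.

When $\alpha\le n/8$, accuracy gives the same two properties of $\tau$ as in that proof.

### B.1 $\mathsf{MaxSelect}$

**Theorem B.1.** *Fix $c\in(0,1)$. Suppose $d\ge2$, $T\ge26$, $\gamma\le\gamma_0$, $\min\{1/\gamma,k_T\}\le d^{1-c}$ and $\delta\le10^{-6}/A(1/\gamma)^2$. Then the optimal error of $\mathsf{MaxSelect}$ is $\Theta(A(1/\gamma))$.*

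*Proof.* We first show that (6) holds for $\mathsf{MaxSelect}$ when $\gamma(k+1)\le1/8$ and $k2^{10b}\le d$, with $k$, $b$ and $\delta$ as in Theorem 4.3. Take $n$ and $X$ as in that proof, and suppose $\alpha\le n/8$.

Feed the mechanism the complemented rows of $X$. Choose $k$ disjoint blocks $B_i$ of size $2^{10b}$. For each $i$, run one epoch of (5) with $Q_{i,1}=B_i$, and record the output at its end.

With probability at least $2/3-1/8$, the mechanism is accurate and $B_i$ contains a light column. The maximum then lies between $in+15n/16$ and $(k+1)n$. So the recorded output has sum at least $in+15n/16-n/4>in+n/2$. Attributes outside $B_i$ have sum at most $in$. The output therefore lies in $B_i$ and has $S_j<n/2$. Summing over $i$ contradicts Lemma 4.1.

Now repeat the proof of Theorem 4.4 with $N=1/\gamma$. Use Theorem A.1 for the upper bound, and $k'=\max\{k_0,\lfloor k/16\rfloor\}$ for the lower bound. This choice satisfies $\gamma(k'+1)\le1/8$. ∎

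### B.2 $\mathsf{MaxSum}$ and $\mathsf{MinSum}$

**Theorem B.2.** *Fix $c\in(0,1)$. Let $\delta=0$ and $D=\min\{d,\sqrt{\varepsilon T}\}$. If $D^{-1+c}\le\gamma\le\gamma_0$, the optimal error of both tasks is*
$$\Theta\!\left(\frac{\log D}{\gamma\varepsilon}+\frac{\log(\varepsilon T)}{\varepsilon}\right).$$

*Proof.* Theorem A.1 gives the upper bound, and the extension of Lemma 4.2 gives the second term of the lower bound. For the first term we use a packing argument (Hardt and Talwar, 2010). Set
$$q=\lfloor1/(16\gamma)\rfloor,\qquad m=\lfloor D/q\rfloor\ge\max\{2,D^c\},\qquad n=\left\lfloor\frac{q\ln m}{3\varepsilon}\right\rfloor .$$
Label $qm$ of the attributes by $[q]\times[m]$. For $z\in[m]^q$, let $x_z$ be the indicator vector of $\{(i,z_i):i\in[q]\}$.

For $\mathsf{MaxSum}$, feed $n$ copies of $x_z$. Then run the epochs (5) for $i\le q$ and $v\le m$, with $Q_{i,v}=\{(i,1),\dots,(i,v)\}$. After epoch $(i,v)$, the maximum is $in+n\,\mathbb I[z_i\le v]$.

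For $\mathsf{MinSum}$, feed $n$ copies of $\mathbf 1-x_z$, and let $Q_{i,v}$ be the complement of $\{(i,v),\dots,(i,m)\}$. After epoch $(i,v)$, the minimum is $(i-1)n+n\,\mathbb I[z_i<v]$.

Both streams have length at most $3nqm\le D^2/\varepsilon\le T$. If $\alpha\le n/8$, every accurate estimate has error at most $\gamma(q+1)n+\alpha\le n/4$. The outputs then determine $z$ with probability at least $2/3$.

For a given task, the $m^q$ streams differ only in their first $n$ records. Group privacy gives
$$1\ge\tfrac23m^qe^{-\varepsilon n}\ge\tfrac23m^{2q/3}>1,$$
a contradiction. Hence $\alpha>n/8=\Omega(\log D/(\gamma\varepsilon))$. ∎
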